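\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Classification and Convexity of Entire Spacelike Translating Solitons in Minkowski Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} We classify the entire spacelike hypersurfaces of Minkowski space $\R^{n,1}$ that translate vertically under mean curvature flow, with no assumption on symmetry, convexity or behavior at infinity. They correspond bijectively to the lower semicontinuous functions $S^{n-1}\to\R\cup\{+\infty\}$ that are finite at two or more points. We prove that all of them are convex, which answers a question of Jian and Ding, and we determine their blowdowns, gradient images and ranks. The results extend to hypersurfaces whose mean curvature is a prescribed function of the normal, under a growth condition with optimal exponent.

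\section*{1. Introduction and Main Results}

For $n\ge1$, let $\R^{n,1}$ denote $\R^{n+1}$ with the inner product
$$\langle X,Y\rangle=\sum_{i=1}^nX_iY_i-X_{n+1}Y_{n+1}.$$
The graph of a function $u$ is spacelike when $|Du|<1$. Its future unit normal and its mean curvature are then
\begin{equation}
\nu=v\,(Du,1),\qquad H={\rm div}(v\,Du),\qquad\text{where } v=(1-|Du|^2)^{-1/2}. \tag{1.1}
\end{equation}
Spacelike hypersurfaces move by {\sl mean curvature flow} if $\partial_tX=H\nu$. Up to reparametrization, the graphs of $u+t$ do so exactly when $H=v$, that is,
\begin{equation}
{\rm div}\Big(\frac{Du}{\sqrt{1-|Du|^2}}\Big)=\frac1{\sqrt{1-|Du|^2}},\qquad |Du|<1\quad\text{in }\R^n. \tag{1.2}
\end{equation}
The $C^2$ solutions of (1.2) are called {\sl translating solitons}. Any other timelike velocity reduces to this one by an isometry and a dilation.

Ecker [1] constructed a radial solution of (1.2). Jian [2, Theorem 1.1] proved that the radial solutions are exactly the smooth functions $r(|x-x_0|)+{\rm const}$, for a single profile $r$ with
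\begin{equation}
r(0)=0,\qquad \frac{t}{\sqrt{n^2+t^2}}\le r'(t)<1,\qquad 0<r''(t)\le1. \tag{1.3}
\end{equation}
In particular $t-r(t)$ increases to a limit $c_n\in(0,n]$. Jian also studied solutions that are assumed to be convex, and asked whether every solution is convex. Ding [3] constructed a convex solution with any admissible nonlinear blowdown, and repeated the question. As a case of a theorem on Hessian curvatures, Qu, Wang and Wo [4] obtained for each $\vp\in C^2(S^{n-1})$ a unique strictly convex solution with $u(x)-|x|+\vp(x/|x|)\to0$ at infinity. Spruck and Xiao [5] proved convexity for solitons of a flow with a forcing term when $\sup|Du|<1$, but no solution of (1.2) satisfies this bound [3]. To our knowledge, both the classification of the solutions of (1.2) and the convexity question have remained open.

We describe solutions by their null support functions, as Bonsante, Seppi and Smillie [6] do for constant mean curvature. For a $1$-Lipschitz function $w$ on $\R^n$, put
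\begin{equation}
\vp_w(\theta)=\sup_{x\in\R^n}\big(\theta\cdot x-w(x)\big)=\lim_{t\to\infty}\big(t-w(t\theta)\big),\qquad\theta\in S^{n-1}. \tag{1.4}
\end{equation}
The two expressions agree by Lemma 3.1. The function $\vp_w$ is lower semicontinuous, with values in $\R\cup\{+\infty\}$. Conversely, a lower semicontinuous $\vp:S^{n-1}\to\R\cup\{+\infty\}$ with $\vp\not\equiv+\infty$ defines the convex $1$-Lipschitz function
\begin{equation}
W_\vp(x)=\max_{\theta\in S^{n-1}}\big(\theta\cdot x-\vp(\theta)\big). \tag{1.5}
\end{equation}
Let $\F$ be the set of those $\vp$ that are finite at two or more points.

\head{Theorem 1.1} {\sl The map $u\mapsto\vp_u$ is a bijection from the set of all solutions of (1.2) onto $\F$. Moreover, the following hold for solutions of (1.2).

(a) $u_1\le u_2$ in $\R^n$ if and only if $\vp_{u_1}\ge\vp_{u_2}$ on $S^{n-1}$.

(b) $0<u-W_{\vp_u}\le c_n$ in $\R^n$. The value $c_n$ is attained if and only if $u$ is radial about some point.

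(c) $u_k\to u$ in $C^\infty_{loc}$ if and only if $W_{\vp_{u_k}}\to W_{\vp_u}$ locally uniformly.}

\medskip
The radial solitons of [2] are those for which $\vp_u$ is the restriction of an affine function. If $\vp_u$ is finite and continuous, the limit in (1.4) is uniform by Dini's theorem. Thus the mean curvature case of the existence and uniqueness statement of [4] corresponds to the subset $C^2(S^{n-1})$ of $\F$.

The second theorem answers the question of [2, 3].

\head{Theorem 1.2} {\sl Every solution of (1.2) is convex. More precisely,
\begin{equation}
0\le D^2u\le I-Du\otimes Du\quad\text{in }\R^n. \tag{1.6}
\end{equation}}

In Euclidean space the answer depends on the dimension. Entire translating graphs are convex for $n=2$ by Spruck and Xiao [7], whereas D\'avila, del Pino and Wei [8] have recently constructed nonconvex ones for $n\ge8$.

The next theorem completes the description of blowdowns and strict convexity begun in [2, Theorems 1.2 and 1.3].

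\head{Theorem 1.3} {\sl Let $u$ solve (1.2), let $E=\{\theta:\vp_u(\theta)<\infty\}$, and let $d$ be the dimension of the affine hull of $E$.

(a) The blowdown $V_u(x)=\lim_{\rho\to\infty}u(\rho x)/\rho$ equals $\sup_{\theta\in E}\theta\cdot x$.

(b) $D^2u$ has rank $d$ at every point, and the graph of $u$ is invariant under an $(n-d)$-dimensional space of translations. In particular, $D^2u>0$ if and only if $E$ lies in no affine hyperplane.

(c) $Du(\R^n)$ is the relative interior of the convex hull of $E$.

(d) Up to translations of $\R^{n,1}$, $u$ is the only solution with blowdown $V_u$ if and only if $E$ is affinely independent.}

\medskip
The proofs apply to a wider class of equations. Let $\mathbb H^n$ be the hyperbolic space of future unit timelike vectors, let $\Phi\in C^\infty(\mathbb H^n)$, and consider
\begin{equation}
H=\Phi(\nu),\qquad |Du|<1\quad\text{in }\R^n. \tag{1.7}
\end{equation}

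\head{Theorem 1.4} {\sl (a) Suppose that, for some constants $\lambda,\Lambda>0$,
\begin{equation}
\lambda\le\Phi(\nu)\le\Lambda\nu_{n+1},\qquad|{\rm grad}\,\Phi(\nu)|\le\Lambda\nu_{n+1}\quad\text{on }\mathbb H^n. \tag{1.8}
\end{equation}
Then Theorems 1.1--1.3 hold for (1.7), with two changes: Theorem 1.1(b) becomes $0<u-W_{\vp_u}\le n/\lambda$, and the right side of (1.6) is multiplied by $\Lambda$.

(b) If $\Phi(\nu)\ge\lambda\nu_{n+1}^{1+\ve}$ for some $\lambda,\ve>0$, then (1.7) has no solution.}

\medskip
Equation (1.2) is the borderline case $\Phi=\nu_{n+1}$. Part (a) also covers the forced solitons $H=av+c$ with $a\ge0$ and $a+c>0$, and the solitons $H^\alpha=v$ of the flow by $H^\alpha$ with $\alpha\ge1$. By part (b), the last equation has no entire solution for $0<\alpha<1$.

For constant $\Phi$ the theory is known. Convexity goes back to Cheng and Yau [9] and Treibergs [10], the splitting and the Gauss image are due to Choi and Treibergs [11], and the classification is the main theorem of [6], which is the model for Theorem 1.1. The uniqueness proof in [6] uses the Omori--Yau principle on a complete hypersurface of bounded mean curvature. The solutions of (1.2) have unbounded mean curvature [3] and are never complete [12], so we argue differently. We show that a solution lies between $W_{\vp_u}$ and an envelope of radial solitons. This inequality is preserved by translations and limits, and it determines the null support function of the limit. The strong maximum principle can then be applied to limits of translates. The resulting comparison principle gives both uniqueness and convexity.

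Section 2 contains the local estimates. Theorems 1.1, 1.2, 1.3 and 1.4 are proved in Sections 3, 4, 5 and 6, respectively.

\section*{2. Gradient estimates and compactness}

In Sections 2--5 we work with the equation $H=\Phi(\nu)$ under assumption (1.8). We write it as
\begin{equation}
Q[u]:=a^{ij}(Du)u_{ij}-f(Du)=0, \tag{2.1}
\end{equation}
where, for $|p|<1$,
$$a^{ij}(p)=\delta_{ij}+\frac{p_ip_j}{1-|p|^2},\qquad f(p)=\sqrt{1-|p|^2}\;\Phi\Big(\frac{(p,1)}{\sqrt{1-|p|^2}}\Big)\in(0,\Lambda].$$
For (1.2) we have $f\equiv1$ and may take $\lambda=\Lambda=1$. A solution is always understood to satisfy $|Du|<1$, and it is smooth by elliptic regularity.

Suppose that $\Omega$ is bounded, that $u,w\in C^2(\overline\Omega)$ are spacelike on $\overline\Omega$, and that $Q[u]\ge Q[w]$. Then $u-w$ is a subsolution of a linear uniformly elliptic equation with bounded coefficients and no zeroth order term. Hence $u-w$ attains its maximum on $\partial\Omega$. We call this the {\sl classical comparison principle}.

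On the graph $M$ of a solution, the induced metric is $g_{ij}=\delta_{ij}-u_iu_j$, with inverse $a^{ij}(Du)$. The second fundamental form is $h_{ij}=vu_{ij}$, and the shape operator is $A=d\nu$. We write $\nabla$ and $\Delta$ for the connection and the Laplacian of $M$. The field $Z=({\rm grad}\,\Phi)(\nu)$ is tangent to $M$, and (1.8) gives $0<H\le\Lambda v$ and $|Z|\le\Lambda v$. Since $u$ and $v$ are the last components of the position vector $X$ and of $\nu$, we have
$$\Delta X=H\nu,\quad|\nabla u|^2=v^2-1,\quad\nabla^2u=vh,\quad\nabla v=A\nabla u,\quad\nabla H=AZ.$$
The Codazzi equations then give
\begin{equation}
\Delta v=v|A|^2+\langle\nabla H,\nabla u\rangle=v|A|^2+\langle Z,\nabla v\rangle. \tag{2.2}
\end{equation}

The first lemma uses the method of Bartnik [13], with a cutoff made from a spacelike function as in Bayard and Schn\"urer [14]. No convexity is assumed, and we will need both signs of the cutoff.

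\head{Lemma 2.1} {\sl Let $u$ be a solution near a closed ball $\overline B$. Let $\psi\in C^\infty(\overline B)$, and let $\eta=u-\psi$ or $\eta=\psi-u$. Suppose that $\eta<0$ on $\partial B$ and that
$$|D\psi|\le1-2\delta,\qquad\|D^2\psi\|\le N,\qquad\eta\le N\quad\text{in }B,$$
where $0<\delta\le1/2$ and $N>0$. Then there is $K=K(n,\Lambda,\delta,N)>0$ such that $v\eta^K\le\delta^{-1/2}N^K$ wherever $\eta>0$.}

\head{Proof.} Let $\kappa$ be a principal curvature of largest absolute value. It equals $H$ minus the other $n-1$ principal curvatures, so $\kappa^2\le n(H^2+|A|^2-\kappa^2)$. Also $|\nabla\log v|\le|\kappa|$, because $\nabla v=A\nabla u$ and $|\nabla u|<v$. Therefore
$$|A|^2\ge\Big(1+\frac1n\Big)|\nabla\log v|^2-\Lambda^2v^2.$$
By (2.2) and Young's inequality,
\begin{equation}
\begin{aligned}
\Delta\log v&\ge\frac1n|\nabla\log v|^2-\Lambda^2v^2-\Lambda v|\nabla\log v|\\
&\ge\frac1{2n}|\nabla\log v|^2-(n+1)\Lambda^2v^2.
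\end{aligned}\tag{2.3}
\end{equation}
From $\Delta X=H\nu$ we get $\Delta u=Hv$ and $\Delta\psi=a^{ij}(Du)\psi_{ij}+Hv\,Du\cdot D\psi$. Hence
\begin{equation}
|\Delta\eta|\le(2\Lambda+nN)v^2. \tag{2.4}
\end{equation}

We may assume that $\eta$ is positive somewhere. Then $v\eta^K$ attains its maximum over $\{\eta>0\}$ at some $x_0\in B$. Suppose that $|Du(x_0)|\ge1-\delta$. At $x_0$ we have
$$|Du\cdot D\eta|\ge|Du|\,(|Du|-|D\psi|)\ge\delta/2,$$
and so $|\nabla\eta|^2=|D\eta|^2+v^2(Du\cdot D\eta)^2\ge\delta^2v^2/4$. Moreover $\nabla\log v=-K\nabla\eta/\eta$ there. If $K>2n$, then (2.3) and (2.4) give
\begin{align*}
0&\ge\Delta(\log v+K\log\eta)\\
&\ge\frac{v^2}{\eta^2}\Big[\Big(\frac{K^2}{2n}-K\Big)\frac{\delta^2}4-KN(2\Lambda+nN)-(n+1)\Lambda^2N^2\Big].
\end{align*}
Fix $K>2n$ so large that the bracket is positive. For this $K$ we must have $|Du(x_0)|<1-\delta$. Thus $v(x_0)\le\delta^{-1/2}$, and the lemma follows.

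\medskip
A function $\theta\cdot x+{\rm const}$ with $|\theta|=1$ will be called {\sl null}. The next lemma says that null functions are the only degenerate entire limits of solutions. It is related to the light ray lemma of Bartnik and Simon [15], which Ding [3] adapted to (1.2).

\head{Lemma 2.2} {\sl Let $u_k$ be solutions on open sets $\Omega_k$, where each compact subset of $\R^n$ lies in $\Omega_k$ for large $k$. Suppose that $u_k\to u$ locally uniformly. Then either $u$ is null, or $u$ is an entire solution and $u_k\to u$ in $C^\infty_{loc}$.}

\head{Proof.} The limit $u$ is $1$-Lipschitz. Suppose that it is not null. It suffices to prove the second alternative near an arbitrary point. After a translation, this point is $0$ and $u(0)=0$.

We claim that there are $R>0$ and $\sigma\in\{1,-1\}$ with $\sigma u<R$ on $\partial B_R(0)$. If not, then for every $R$ there are unit vectors $\theta_R,\theta_R'$ with $u(R\theta_R)=R$ and $u(R\theta_R')=-R$. The Lipschitz bound forces $\theta_R'=-\theta_R$, and it gives
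$$R-|x-R\theta_R|\le u(x)\le-R+|x+R\theta_R|\qquad\text{for all }x.$$
Let $R\to\infty$ along a sequence for which $\theta_R\to\theta$. We obtain $u(x)=\theta\cdot x$, a contradiction.

Choose $\ve\in(0,R)$ with $\sigma u\le R-4\ve$ on $\partial B_R(0)$, and put
$$\psi=\sigma\big(\sqrt{\ve^2+|x|^2}-3\ve\big),\qquad\eta_k=\sigma(u_k-\psi).$$
The functions $\eta_k$ are $2$-Lipschitz on $\overline B_R(0)$, and $\eta_k(0)\to2\ve$. For large $k$ we therefore have $\eta_k\ge\ve$ in $B_{\ve/4}(0)$, and we have $\eta_k<0$ on $\partial B_R(0)$ by the choice of $\ve$. Lemma 2.1 applies with $\delta$ and $N$ independent of $k$. It shows that $|Du_k|$ stays uniformly away from $1$ in $B_{\ve/4}(0)$. Equation (2.1) is thus uniformly elliptic there. The interior H\"older estimate for the gradient and the Schauder estimates [16, Chapters 13 and 6] bound all derivatives of $u_k$ near $0$, and the assertion follows.

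\medskip
We also need a Dirichlet problem with constant boundary values. Such problems were solved for (1.2) in [3]. We include a short proof for (2.1).

\head{Lemma 2.3} {\sl Let $\Omega$ be a bounded convex domain with smooth boundary. Then (2.1) has a solution $u\in C^\infty(\overline\Omega)$ with $u=0$ on $\partial\Omega$ and $\max_{\overline\Omega}|Du|<1$.}

\head{Proof.} For $s\in[0,1]$, consider the equation $a^{ij}(Du)u_{ij}=sf(Du)$ in the class of $u\in C^{2,\alpha}(\overline\Omega)$ with $u|_{\partial\Omega}=0$ and $\max|Du|<1$. For $s=0$ it is solved by $u=0$. The linearization has no zeroth order term, so the set of $s$ for which a solution exists is open.

Let $u$ be a solution for some $s$. Then $u\le0$ by the maximum principle. Let $l={\rm diam}\,\Omega$, let $x_0\in\partial\Omega$ have outer unit normal $\omega$, and put
$$G(x)=\frac1\Lambda\log\frac{\cosh\big(\Lambda(\omega\cdot(x-x_0)+l)\big)}{\cosh(\Lambda l)}.$$
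Then $a^{ij}(DG)G_{ij}=\Lambda\ge sf(DG)$ and $G(x_0)=0$. Since $\Omega$ is convex, $G\le0$ on $\overline\Omega$. Classical comparison gives $G\le u\le0$, and hence $|Du(x_0)|\le\tanh(\Lambda l)$.

Each directional derivative of $u$ solves a linear elliptic equation with no zeroth order term. Thus $|Du|\le\tanh(\Lambda l)$ in all of $\Omega$. The global H\"older gradient estimate and the Schauder estimates [16, Chapters 13 and 6] now bound all derivatives of $u$ independently of $s$. So the set of admissible $s$ is also closed, and it contains $1$.

\section*{3. Proof of Theorem 1.1}

Fix a smooth spacelike function $b$ on $\R^n$ such that
\begin{equation}
Q[b]\le0,\qquad b(x)\ge|x|,\qquad b(x)-|x|\to0\ \text{ as }|x|\to\infty. \tag{3.1}
\end{equation}
For (1.2) we take $b(x)=r(|x|)+c_n$. For general $\Phi$ we take $b(x)=\sqrt{(n/\lambda)^2+|x|^2}$, whose graph has mean curvature $\lambda\le\Phi$.

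Given $1$-Lipschitz functions $W$ and $u$ on $\R^n$, we say that $W$ {\sl traps} $u$ if
\begin{equation}
W(x)\le u(x)\le W(y)+b(x-y)\qquad\text{for all }x,y\in\R^n. \tag{3.2}
\end{equation}
This implies $0\le u-W\le b(0)$. The relation is preserved when both graphs are translated by the same vector, and it passes to locally uniform limits. When $b$ is a hyperboloid, the upper bound is the cosmological time barrier used in [6].

\head{Lemma 3.1} {\sl (i) Let $w$ be $1$-Lipschitz, and let $\vp_w$ be the supremum in (1.4). For every $y\in\R^n$,
\begin{equation}
\vp_w(\theta)=\lim_{t\to\infty}\big(\theta\cdot y+t-w(y+t\theta)\big). \tag{3.3}
\end{equation}

(ii) If $W$ traps $u$, then $\vp_W=\vp_u$.

(iii) If $\vp\in\F$ and $W=W_\vp$, then $\vp_W=\vp$.}

\head{Proof.} (i) The expression in (3.3) is nondecreasing in $t$ and is at most $\vp_w(\theta)$. For any $x$, it is at least $\theta\cdot y+t-|t\theta-(x-y)|-w(x)$, which tends to $\theta\cdot x-w(x)$.

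(ii) Since $W\le u$, we have $\vp_u\le\vp_W$. By (3.1)--(3.3), for every $y$,
$$\vp_u(\theta)\ge\lim_{t\to\infty}\big(\theta\cdot y+t-W(y)-b(t\theta)\big)=\theta\cdot y-W(y).$$
Taking the supremum over $y$ gives $\vp_u\ge\vp_W$.

(iii) We have
$$t-W(t\theta)=\min_{\omega\in S^{n-1}}\Big(\frac t2|\omega-\theta|^2+\vp(\omega)\Big)\le\vp(\theta).$$
Let $a<\vp(\theta)$. Then $\vp>a$ near $\theta$, and $\vp$ is bounded below on the sphere. So the minimum exceeds $a$ for large $t$, and (i) gives the claim.

\head{Lemma 3.2} {\sl If $u$ is an entire solution, then $\vp_u\in\F$ and $W_{\vp_u}$ traps $u$.}

\head{Proof.} Fix $x,y\in\R^n$ and let $R>|x-y|$. By classical comparison, $u-b(\cdot-y)$ attains its maximum over $\overline B_R(y)$ at a boundary point $y+R\theta_R$. For $0\le t\le R$ we get
$$u(x)-b(x-y)\le u(y+R\theta_R)-R\le u(y+t\theta_R)-t.$$
Let $R\to\infty$ along a sequence for which $\theta_R\to\theta$, and then let $t\to\infty$. By (3.3),
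$$u(x)-b(x-y)\le\theta\cdot y-\vp_u(\theta).$$
Thus $\vp_u\not\equiv+\infty$, and the upper bound in (3.2) holds for $W=W_{\vp_u}$. The lower bound follows directly from (1.4) and (1.5).

Suppose that $\vp_u$ is finite at only one point $\theta$. Then $W$ is null, and
$$W(x)\le u(x)\le W(x-t\theta)+b(t\theta)=W(x)+b(t\theta)-t.$$
Letting $t\to\infty$ gives $u=W$, which contradicts $|Du|<1$. Hence $\vp_u\in\F$.

\head{Lemma 3.3} {\sl For every $\vp\in\F$ there is an entire solution $u$ with $\vp_u=\vp$.}

\head{Proof.} Put $W=W_\vp$ and $W_k(x)=\max\{W(x),|x|-k\}$. The functions $W_k$ are convex and $1$-Lipschitz, and the sets $\{W_k\le k\}$ are compact and convex. On any given compact set, $W_k=W\le k$ for large $k$. For large $k$, choose a smooth bounded convex domain $\Omega_k$ with
$$\{W_k\le k\}\subset\Omega_k,\qquad\overline\Omega_k\subset\{W_k<k+1/k\}.$$
By Lemma 2.3 there is a solution $u_k$ in $\Omega_k$ that equals $k$ on the boundary. Then
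\begin{equation}
W-1/k\le u_k\le W_k\quad\text{on }\partial\Omega_k. \tag{3.4}
\end{equation}

Let $\vp(\theta)<\infty$ and $\ell(x)=\theta\cdot x-\vp(\theta)$. The function $u_k-\ell$ decreases in the direction $\theta$, and it is at least $-1/k$ on $\partial\Omega_k$. So it is at least $-1/k$ in $\Omega_k$. Taking the supremum over $\theta$ gives $u_k\ge W-1/k$ in $\Omega_k$.

Next, for $y\in\R^n$ and $x\in\partial\Omega_k$, (3.4) gives $u_k(x)\le W_k(y)+|x-y|$. By (3.1) and classical comparison,
$$u_k(x)\le W_k(y)+b(x-y)\qquad\text{for all }x\in\Omega_k.$$

A subsequence of $u_k$ therefore converges locally uniformly to a function $u$ that is trapped by $W$. By Lemma 3.1, $\vp_u=\vp_W=\vp$. The function (1.4) associated with a null function is finite at only one point, so $u$ is not null. By Lemma 2.2, $u$ is an entire solution.

\medskip
For the proof of convexity we need to compare solutions with nonsmooth functions. We call a $1$-Lipschitz function $w$ on $\R^n$ a {\sl supersolution} if $Q[\psi](z)\le0$ whenever $\psi$ is $C^2$ near $z$, $|D\psi(z)|<1$, and $w-\psi$ has a local minimum at $z$.

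Entire solutions are supersolutions, and so are translates of supersolutions. A locally uniform limit $w$ of supersolutions $w_k$ is also one. Indeed, if $\psi$ and $z$ are as above, then $w_k-(\psi-|x-z|^4)$ has a local minimum at points $z_k\to z$, and the inequalities at $z_k$ pass to the limit.

\head{Lemma 3.4} {\sl Let $u$ be an entire solution and let $w\ge u$ be a supersolution. If $w=u$ at some point, then $w\equiv u$.}

\head{Proof.} We use Hopf's argument. If $w\not\equiv u$, there are a ball $B_\rho(y)$ and a point $z\in\partial B_\rho(y)$ such that $w(z)=u(z)$ and $w>u$ on $\overline B_\rho(y)\setminus\{z\}$. Put
$$U=B_{\rho/2}(z),\qquad\zeta(x)=e^{-K|x-y|^2}-e^{-K\rho^2}.$$
Let $L$ be the linearization of $Q$ at $u$, and fix $K$ so large that $L\zeta>0$ on $\overline U$. For small $\ve>0$, the function $\psi=u+\ve\zeta$ is spacelike on $\overline U$, and $Q[\psi]=\ve L\zeta+O(\ve^2)>0$ there.

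The difference $w-u$ has a positive minimum on $\partial U\cap\overline B_\rho(y)$, and $\zeta<0$ on the rest of $\partial U$. Hence $w>\psi$ on $\partial U$ for small $\ve$. Since $w(z)=\psi(z)$, the function $w-\psi$ has a local minimum in $U$. This contradicts $Q[\psi]>0$.

\medskip
The next lemma is the main step.

\head{Lemma 3.5} {\sl Let $u$ be an entire solution and let $w$ be a supersolution. If $w\ge W_{\vp_u}$ in $\R^n$, then $w\ge u$ in $\R^n$.}

\head{Proof.} Put $W=W_{\vp_u}$ and $m=\sup(u-w)$. By Lemma 3.2, $m\le b(0)<\infty$. Suppose that $m>0$, and choose points $x_k$ with $(u-w)(x_k)\to m$. The functions
$$u(x_k+\cdot)-u(x_k),\qquad w(x_k+\cdot)-u(x_k),\qquad W(x_k+\cdot)-u(x_k)$$
are $1$-Lipschitz and uniformly bounded at the origin. Along a subsequence they converge locally uniformly to functions $\bar u$, $\bar w$ and $\overline W$. Here $\bar w$ is a supersolution, and
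\begin{equation}
\overline W\le\bar w,\qquad\bar u\le\bar w+m,\qquad\bar u(0)=0,\qquad\bar w(0)=-m. \tag{3.5}
\end{equation}
Since $W$ traps $u$, the limit $\overline W$ traps $\bar u$. By Lemma 3.1(ii),
\begin{equation}
\vp_{\overline W}=\vp_{\bar u}. \tag{3.6}
\end{equation}
By Lemma 2.2 there are two cases.

Suppose first that $\bar u(x)=\theta\cdot x$ with $|\theta|=1$. Then $\vp_{\overline W}(\theta)=0$ by (3.6), and so $\overline W(0)\ge0$ by (1.4). But (3.5) gives $\overline W(0)\le-m<0$.

Suppose next that $\bar u$ is an entire solution. By (3.5) and Lemma 3.4, $\bar w+m\equiv\bar u$. Hence $\overline W\le\bar u-m$, and therefore $\vp_{\overline W}\ge\vp_{\bar u}+m$. This contradicts (3.6), because $\vp_{\bar u}$ is finite somewhere by Lemma 3.2.

Both cases are impossible, so $m\le0$.

\head{Proof of Theorem 1.1.} By Lemmas 3.2 and 3.3, the map $u\mapsto\vp_u$ takes values in $\F$ and is onto. If $\vp_{u_1}\ge\vp_{u_2}$, then $u_2\ge W_{\vp_{u_2}}\ge W_{\vp_{u_1}}$, and Lemma 3.5 gives $u_2\ge u_1$. The converse is clear from (1.4). This proves (a), and (a) implies that the map is injective.

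For (b), write $W=W_{\vp_u}$. Given $x$, choose by (1.5) a null function $\ell\le W$ with $\ell(x)=W(x)$. The nonnegative function $u-\ell$ is strictly decreasing in the direction $D\ell$, so it is positive. Thus $0<u-W\le b(0)$, where the upper bound comes from Lemma 3.2.

In the case of (1.2), $b$ is a solution and $b(0)=c_n$. If $u(y)=W(y)+c_n$, then the solution $W(y)+b(\cdot-y)$ touches $u$ from above at $y$. It equals $u$ by Lemma 3.4. Conversely, if $u=a+b(\cdot-y)$, then $W=a+|\cdot-y|$ and $u(y)-W(y)=c_n$.

For (c), write $W_k=W_{\vp_{u_k}}$. Suppose that $W_k\to W$. Then the $u_k$ are locally bounded, and every subsequential limit $\bar u$ is trapped by $W$. Hence $\vp_{\bar u}=\vp_u\in\F$. By Lemma 2.2, $\bar u$ is a solution and the convergence is smooth. By injectivity, $\bar u=u$.

Conversely, suppose that $u_k\to u$. Then the $W_k$ are locally bounded, and every subsequential limit $\overline W$ traps $u$. Hence $\vp_{\overline W}=\vp_u$, which gives $\overline W\ge W$. Given $x$, choose null functions $\ell_k\le W_k$ with $\ell_k(x)=W_k(x)$. A further subsequence converges to a null function $\ell\le u$ with $\ell(x)=\overline W(x)$. By (1.4) and (1.5), every null function below $u$ lies below $W$. Thus $\overline W=W$, and the proof is complete.

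\section*{4. Proof of Theorem 1.2}

We compare a solution with its midpoint envelope. This device comes from the concavity maximum principle of Korevaar [17] and the convex envelope method of Alvarez, Lasry and Lions [18].

Let $u$ be an entire solution, and define
\begin{equation}
w(z)=\inf_{\xi\in\R^n}\frac{u(z+\xi)+u(z-\xi)}2. \tag{4.1}
\end{equation}
Since $W_{\vp_u}$ is convex and lies below $u$, we have
\begin{equation}
w\ge W_{\vp_u}. \tag{4.2}
\end{equation}
In particular $w$ is finite. As an infimum of $1$-Lipschitz functions, it is $1$-Lipschitz.

\head{Lemma 4.1} {\sl The function $w$ is a supersolution.}

\head{Proof.} Suppose that $w-\psi$ has a local minimum at $z$, where $\psi$ is $C^2$ and $p=D\psi(z)$ satisfies $|p|<1$. Let $\xi_k$ be a minimizing sequence for $w(z)$, which may be unbounded. Along a subsequence, the limits
$$u^\pm(x)=\lim_{k\to\infty}\big(u(z\pm\xi_k+x)-u(z\pm\xi_k)\big)$$
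exist locally uniformly. By Lemma 2.2, each of $u^+$ and $u^-$ is either null or an entire solution. In both cases it is smooth.

By (4.1),
$$w\Big(z+\frac{x+y}2\Big)\le\frac{u(z+\xi_k+x)+u(z-\xi_k+y)}2.$$
Subtract $w(z)$ and let $k\to\infty$. For small $x$ and $y$ we obtain
\begin{equation}
\psi\Big(z+\frac{x+y}2\Big)-\psi(z)\le\frac{u^+(x)+u^-(y)}2, \tag{4.3}
\end{equation}
with equality at $x=y=0$. Differentiating in $x$ and in $y$ gives $Du^+(0)=Du^-(0)=p$. Since $|p|<1$, neither limit is null, so both are solutions. Taking $x=y$ in (4.3) gives
$$D^2\psi(z)\le\tfrac12\big(D^2u^+(0)+D^2u^-(0)\big).$$
Therefore
$$a^{ij}(p)\psi_{ij}(z)\le\tfrac12\,a^{ij}(p)\big(u^+_{ij}(0)+u^-_{ij}(0)\big)=f(p),$$
which is the required inequality.

\head{Proof of Theorem 1.2.} By (4.2), Lemma 4.1 and Lemma 3.5, we have $u\le w$. This says that $u$ is midpoint convex, so $D^2u\ge0$. The eigenvalues of $D^2u$ with respect to $g=I-Du\otimes Du$ are thus nonnegative, and their sum is $f(Du)$ by (2.1). Hence
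\begin{equation}
0\le D^2u\le f(Du)\,(I-Du\otimes Du). \tag{4.4}
\end{equation}
For $f\equiv1$ this is (1.6).

\section*{5. Proof of Theorem 1.3}

Let $u$ be an entire solution with graph $M$. By Section 4, $A\ge0$. The following lemma is proved by the argument of Hamilton's strong maximum principle for tensors [19, Section 8].

\head{Lemma 5.1} {\sl The kernel of $A$ is the same linear subspace of $\R^{n,1}$ at all points of $M$.}

\head{Proof.} In an orthonormal frame, Simons' identity for spacelike hypersurfaces [9] reads
$$\Delta h_{ij}=\nabla_i\nabla_jH+|A|^2h_{ij}-Hh_{il}h_{lj}.$$
Differentiating $H=\Phi(\nu)$ twice and using the Codazzi equations gives $\nabla^2H=\nabla_Zh+({\rm Hess}\,\Phi)(A\,\cdot,A\,\cdot)$. With $\mathcal L=\Delta-\nabla_Z$ and $S={\rm Hess}\,\Phi-\Phi g$, we obtain
\begin{equation}
\mathcal Lh=|A|^2h+S(A\,\cdot,A\,\cdot). \tag{5.1}
\end{equation}

Let $k$ be the largest dimension of $\ker A$ on $M$. We may assume that $k\ge1$. Let $0\le\kappa_1\le\dots\le\kappa_n$ be the principal curvatures, and put $\mu=\kappa_1+\dots+\kappa_k$. This function is continuous and nonnegative, and it vanishes somewhere.

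At any point $q$, take orthonormal eigenvectors $e_1,\dots,e_k$ for $\kappa_1,\dots,\kappa_k$, and extend them by parallel transport along the geodesics from $q$. The smooth function $\mu_q=\sum_{i\le k}h(e_i,e_i)$ satisfies $\mu_q\ge\mu$ near $q$, with equality at $q$. By (5.1),
\begin{equation}
\mathcal L\mu_q(q)=\sum_{i\le k}\big(|A|^2\kappa_i+S(e_i,e_i)\kappa_i^2\big)\le C\mu(q), \tag{5.2}
\end{equation}
where $C>0$ is uniform for $q$ in a compact set.

Suppose that $\mu\not\equiv0$. Identify $M$ with $\R^n$, and choose $U$ and $\zeta$ as in Lemma 3.4, with $\mu$ in place of $w-u$. Take $K$ so large that $\mathcal L\zeta>C\zeta$ on $\overline U$. For small $\ve>0$, the function $\mu-\ve\zeta$ has a nonpositive minimum at some $q\in U$. Then $\mu_q-\ve\zeta$ has a local minimum at $q$, so at that point
$$\ve\mathcal L\zeta\le\mathcal L\mu_q\le C\mu\le C\ve\zeta.$$
This contradiction shows that $\mu\equiv0$. Hence $\ker A$ is a smooth subbundle of rank $k$.

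Let $Y$ be a local section of $\ker A$. Differentiating $AY=0$ gives $(\nabla_iA)Y=-A\nabla_iY$, and in particular $(\nabla_Zh)(Y,Y)=0$. Differentiating again and pairing with $Y$ gives
$$(\Delta h)(Y,Y)=2\sum_ih(\nabla_iY,\nabla_iY).$$
The left side vanishes by (5.1). Since $h\ge0$, each $\nabla_iY$ lies in $\ker A$. The derivative of $Y$ in $\R^{n,1}$ is $\nabla_iY+h(e_i,Y)\nu=\nabla_iY$, so it also lies in $\ker A$. As $M$ is connected, $\ker A$ is a constant subspace.

\head{Proof of Theorem 1.3.} (a) The difference $u-W_{\vp_u}$ is bounded, and
$$\frac{W_{\vp_u}(\rho x)}\rho=\sup_{\theta\in E}\Big(\theta\cdot x-\frac{\vp_u(\theta)}\rho\Big).$$
Since $\vp_u$ is bounded below, the right side tends to $\sup_{\theta\in E}\theta\cdot x$.

(b) Let $\mathcal C$ be the closed convex hull of $E$, and let $P$ be its affine hull. By (a), $V_u$ is the support function of $\mathcal C$. Convexity of $u$ gives $Du(x)\cdot y\le V_u(y)$ for all $x$ and $y$. Hence $Du(\R^n)\subset\mathcal C\subset P$, and $D^2u$ has rank at most $d$.

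Let $k=\dim\ker A$. By Lemma 5.1, $D^2u$ has rank $n-k$ everywhere, and each vector $(\xi,a)\in\ker A$ is tangent to $M$ at every point. Thus $u(x+t\xi)=u(x)+ta$ for all $x$ and $t$. It follows that $V_u(\pm\xi)=\pm a$, and so $\theta\cdot\xi=a$ for all $\theta\in E$. These vectors $\xi$ form a $k$-dimensional space, so $d\le n-k$. Therefore $d=n-k$, and $M$ is invariant under translation by $\ker A$.

(c) By (b), the map $Du:\R^n\to P$ is a submersion. Its image is open in $P$, and so lies in the relative interior of $\mathcal C$. This set is also the relative interior of the convex hull of $E$.

Conversely, let $p$ be a point of this set. Put $P_0=P-p$ and $F(x)=u(x)-p\cdot x$. There is $\ve>0$ with $V_u(y)-p\cdot y\ge\ve|y|$ on $P_0$. The convergence in (a) is locally uniform, because $u$ is $1$-Lipschitz. So the restriction of $F$ to $P_0$ tends to $+\infty$ at infinity and has a minimum point. There $DF$ is orthogonal to $P_0$ and also belongs to $P_0$. Hence $Du=p$ at that point.

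(d) By (a), $\overline E=\{\theta\in S^{n-1}:V_u(\theta)=1\}$. So the solutions with blowdown $V_u$ correspond to those $\vp\in\F$ for which $\{\vp<\infty\}$ has closure $\overline E$. Translating a graph by $(y,a)$ adds the affine function $\theta\cdot y-a$ to $\vp$.

If $E$ is affinely independent, it is finite. All these $\vp$ are then finite exactly on $E$, and any two of them differ there by an affine function.

Otherwise, some $\theta_0\in E$ is an affine combination of other points of $E$. Let $\vp_1$ be $0$ on $\overline E$ and $+\infty$ elsewhere. Let $\vp_2$ agree with $\vp_1$ except that $\vp_2(\theta_0)=-1$. Both lie in $\F$, and their difference on $\overline E$ is not affine. The corresponding solutions have blowdown $V_u$ and are not translates of each other.

\head{Remark.} By (a), $V_u(x)=|x|$ holds exactly on the cone over $\overline E$. This corrects [2, (1.13)], where the identity is stated on all of $\overline{Du(\R^n)}$. For example, let $n=2$ and $0<a<1$. The function
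$$u=ax_2+(1-a^2)\log\cosh\frac{x_1}{\sqrt{1-a^2}}$$
solves (1.2), and at $x=Du(0)=(0,a)$ we have $V_u(x)=a^2<|x|$.

\section*{6. Proof of Theorem 1.4}

Sections 2--5 used only (1.8), apart from the equality case in Theorem 1.1(b). For general $\Phi$ we have $b(0)=n/\lambda$, and $f\le\Lambda$ in (4.4). This proves (a).

For (b), suppose that $u$ is an entire solution. It satisfies (2.1), where now $f(p)\ge\lambda(1-|p|^2)^{-\ve/2}$. Fix $R>2^\ve n/(\ve\lambda)$, and put
$$s(t)=-\frac1\ve\log\Big(1-\frac tR\Big),\qquad\psi(x)=\int_0^{|x|}\tanh s(t)\,dt.$$
Then $\psi\in C^2(B_R(0))\cap C^1(\overline B_R(0))$, and its radial derivative equals $1$ on the boundary. Since $s$ is convex and $s(0)=0$, we have $\tanh s\le s\le ts'$. For $0<t=|x|<R$ it follows that
$$a^{ij}(D\psi)\psi_{ij}=s'+\frac{n-1}t\tanh s\le ns'=\frac n{\ve R}e^{\ve s}\le\frac{2^\ve n}{\ve R}\cosh^\ve s.$$
The resulting bound extends to $x=0$ by continuity. Since $f(D\psi)\ge\lambda\cosh^\ve s$, we conclude that $Q[\psi]<0$ in $B_R(0)$.

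The radial derivative of $u-\psi$ is negative on $\partial B_R(0)$. So $u-\psi$ attains its maximum over $\overline B_R(0)$ at an interior point. There $Du=D\psi$ and $D^2u\le D^2\psi$, and hence $0=Q[u]\le Q[\psi]<0$. This is impossible, and (b) follows.

\section*{References}
\begin{enumerate}
\itemsep -2pt
\item K. Ecker, Interior estimates and longtime solutions for mean curvature flow of noncompact spacelike hypersurfaces in Minkowski space, J. Differential Geom. {\bf 46} (1997), 481--498.
\item H.-Y. Jian, Translating solitons of mean curvature flow of noncompact spacelike hypersurfaces in Minkowski space, J. Differential Equations {\bf 220} (2006), 147--162. Numbering as in arXiv:math/0611908.
\item Q. Ding, Entire spacelike translating solitons in Minkowski space, J. Funct. Anal. {\bf 265} (2013), 3133--3162; arXiv:1204.1826.
\item C. Qu, Z. Wang and W. Wo, Translating solutions and the entire Hessian curvature flow in Minkowski space, arXiv:2409.07301.
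\item J. Spruck and L. Xiao, Entire downward translating solitons to the mean curvature flow in Minkowski space, Proc. Amer. Math. Soc. {\bf 144} (2016), 3517--3526.
\item F. Bonsante, A. Seppi and P. Smillie, Complete CMC hypersurfaces in Minkowski $(n+1)$-space, arXiv:1912.05477.
\item J. Spruck and L. Xiao, Complete translating solitons to the mean curvature flow in $\R^3$ with nonnegative mean curvature, Amer. J. Math. {\bf 142} (2020), 993--1015.
\item J. D\'avila, M. del Pino and J. Wei, A Bernstein problem for translating solutions to the mean curvature flow, arXiv:2609.04675.
\item S. Y. Cheng and S. T. Yau, Maximal space-like hypersurfaces in the Lorentz--Minkowski spaces, Ann. of Math. {\bf 104} (1976), 407--419.
\item A. E. Treibergs, Entire spacelike hypersurfaces of constant mean curvature in Minkowski space, Invent. Math. {\bf 66} (1982), 39--56.
\item H. I. Choi and A. E. Treibergs, Gauss maps of spacelike constant mean curvature hypersurfaces of Minkowski space, J. Differential Geom. {\bf 32} (1990), 775--817.
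\item Q. Chen and H. Qiu, Rigidity of self-shrinkers and translating solitons of mean curvature flows, Adv. Math. {\bf 294} (2016), 517--531.
\item R. Bartnik, Existence of maximal surfaces in asymptotically flat spacetimes, Comm. Math. Phys. {\bf 94} (1984), 155--175.
\item P. Bayard and O. C. Schn\"urer, Entire spacelike hypersurfaces of constant Gau\ss\ curvature in Minkowski space, J. Reine Angew. Math. {\bf 627} (2009), 1--29.
\item R. Bartnik and L. Simon, Spacelike hypersurfaces with prescribed boundary values and mean curvature, Comm. Math. Phys. {\bf 87} (1982), 131--152.
\item D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd edition, Springer, 1983.
\item N. J. Korevaar, Convex solutions to nonlinear elliptic and parabolic boundary value problems, Indiana Univ. Math. J. {\bf 32} (1983), 603--614.
\item O. Alvarez, J.-M. Lasry and P.-L. Lions, Convex viscosity solutions and state constraints, J. Math. Pures Appl. {\bf 76} (1997), 265--288.
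\item R. S. Hamilton, Four-manifolds with positive curvature operator, J. Differential Geom. {\bf 24} (1986), 153--179.
\end{enumerate}

\end{document}
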